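\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\LL{\mathcal{L}}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\p{\partial}
\def\D{\Delta}
\def\n{\nabla}
\def\one{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Schr\"odinger operators with inverse-square singularities: uniform Hardy estimates and controllability from arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with finitely many inverse-square poles, located inside the domain or on its boundary. The domain is a box in $\rr^N$ with commensurable squared sides, for instance a cube.

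For $N\geq3$ we prove that the equation is exactly controllable from every non-empty open set, in every positive time, if and only if the Hardy inequality holds. The positions of the poles are arbitrary and the critical constants are included. We also characterize the boundary regions, away from the poles, from which the equation can be controlled. The main tool is a Hardy-type estimate whose constant does not depend on the energy.

For $N=2$ the result is false. For almost every admissible coupling constant, a single pole on a side of a square confines high frequency solutions to a channel of periodic rays.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the control of the Schr\"odinger equation for the Dirichlet operator $A_V=-\D+V$ in a bounded domain $\Omega\subset\rr^N$ with boundary $\Gamma$. The model potential is
\begin{equation}\label{model}
V(x)=-\sum_{a\in\Sigma}\frac{\la_a}{|x-a|^2},\qquad \la_a\in\rr,
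\end{equation}
where $\Sigma\subset\overline\Omega$ is a finite set. More generally, we allow any real $V\in C(\overline\Omega\setminus\Sigma)$ such that, near each $a\in\Sigma$,
\begin{equation}\label{class}
V(x)=\frac{1}{|x-a|^2}\,b_a\Big(\frac{x-a}{|x-a|}\Big)+O\Big(\frac1{|x-a|}\Big),\qquad b_a\in C(S^{N-1}).
\end{equation}
This class contains dipole and Coulomb potentials. The leading term in \eqref{class} scales like the Laplacian, so it remains relevant at all frequencies. The operator is bounded from below precisely when the Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega\big(|\n u|^2+V|u|^2\big)dx\geq-C_0\int_\Omega|u|^2dx,\qquad\forall\,u\in C_0^\infty(\Omega\setminus\Sigma),
\end{equation}
holds for some $C_0$. In that case $A_V$ denotes the Friedrichs extension and $H_V$ its form domain. For the model \eqref{model}, the thresholds for $\la_a$ are $(N-2)^2/4$ at an interior pole and $N^2/4$ at a regular boundary point. At these critical values $H_V$ is larger than $H^1_0(\Omega)$.

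We consider two control problems. In the first one the control $h$ acts in an open set $\omega\subset\Omega$:
\begin{equation}\label{int}
iu_t+\D u-Vu=\one_\omega h\ \text{ in }(0,T)\times\Omega,\qquad u=0\ \text{ on }(0,T)\times\Gamma.
\end{equation}
In the second one it acts on a relatively open set $\Gamma_0\subset\Gamma$:
\begin{equation}\label{bdry}
iu_t+\D u-Vu=0\ \text{ in }(0,T)\times\Omega,\qquad u=\one_{\Gamma_0}h\ \text{ on }(0,T)\times\Gamma.
\end{equation}
Exact controllability means that any state can be driven to any other one in time $T$ by a square integrable control. The state space is $L^2(\Omega)$ for \eqref{int}. It is $H_V'$ for \eqref{bdry}, whose solutions are defined by transposition. By the Hilbert Uniqueness Method \cite{lions,tw}, the two properties are respectively equivalent to the observability inequalities
\begin{align}
\|v_0\|_{L^2(\Omega)}^2&\leq C\int_0^T\!\!\int_\omega|v|^2dx\,dt,\label{obsint}\\
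\|v_0\|_{H_V}^2&\leq C\int_0^T\!\!\int_{\Gamma_0}|\p_\nu v|^2d\sigma\,dt,\label{obsbdry}
\end{align}
for the solutions $v(t)=e^{-itA_V}v_0$.

For a single pole at the origin, boundary controllability was proved by Vancostenoble and Zuazua \cite{vz} when $0\in\Omega$ and by Cazacu \cite{caz} when $0\in\Gamma$. Both proofs use the multiplier $x\cdot\n v$, which has to be centered at the pole, and the control acts on all of $\{x\in\Gamma: x\cdot\nu\geq0\}$. The two open problems in \cite[Section 4]{caz} ask for other control regions and for several poles. For the heat equation with one pole, any open set suffices \cite{erv,caz2}. For the Schr\"odinger equation with one interior subcritical pole, Chorfi \cite{chorfi} obtained approximate controllability from any open set. High frequency resolvent estimates for several poles in $\rr^N$ are due to Duyckaerts \cite{duy}.

Exact controllability from every open set cannot hold in all domains, even if $V=0$, since a ball has eigenfunctions which concentrate on the boundary. It does hold in boxes and tori, by theorems of Jaffard \cite{jaf} and Komornik \cite{kom}, and it is natural to ask which potentials preserve it. On tori it is known for smooth $V$ if $N=2$ \cite{bz}, for Riemann integrable $V$ in all dimensions \cite{am}, for $V\in L^2$ if $N=2$ \cite{bbz}, and for bounded potentials if $N=3$ \cite{bou}. The criterion of Burq and Zhu \cite{bzhu} requires, among other things, that $V\in L^{N/2}$ when $N\geq 3$. Inverse-square potentials belong to none of these classes.

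We call $\Omega=\prod_{j=1}^N(0,\ell_j)$ a \emph{rational box} if all the ratios $\ell_i^2/\ell_j^2$ are rational. Our main result says that in such a domain the Hardy inequality is the only condition needed.

\begin{Th}[Internal control]\label{T1}
Let $N\geq3$, let $\Omega$ be a rational box and let $V$ be as in \eqref{class}.
\begin{enumerate}
\item Assume \eqref{hardy}. Then \eqref{obsint} holds for every non-empty open set $\omega\subset\Omega$ and every $T>0$. Hence \eqref{int} is exactly controllable in $L^2(\Omega)$.
\item Assume that \eqref{hardy} fails. Then \eqref{obsint} fails for every self-adjoint extension of $(-\D+V)|_{C_0^\infty(\Omega\setminus\Sigma)}$, every $\omega\Subset\Omega\setminus\Sigma$ and every $T>0$.
\end{enumerate}
\end{Th}

For the model \eqref{model} in a box, condition \eqref{hardy} reads
\begin{equation}\label{range}
\la_a\leq\Big(\frac N2-1+j_a\Big)^2\qquad\forall\,a\in\Sigma,
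\end{equation}
where $j_a\in\{0,\dots,N\}$ is the number of closed faces containing $a$. Part 2 is elementary, and the same obstruction appears in \cite{vz}. Part 1 implies in particular that all eigenfunctions of $A_V$ satisfy $\|\phi\|_{L^2(\omega)}\geq c\|\phi\|_{L^2(\Omega)}$, with $c>0$ independent of the eigenvalue.

Let $\Gamma^j$ be the union of the two open faces orthogonal to the $j$-th axis.

\begin{Th}[Boundary control]\label{T2}
Let $N$, $\Omega$, $V$ be as in Theorem \ref{T1} and assume \eqref{hardy}. Let $T>0$ and let $\Gamma_0\subset\Gamma$ be relatively open, with $\overline{\Gamma_0}\cap\Sigma=\emptyset$. Then \eqref{bdry} is exactly controllable in $H_V'$ if and only if $\Gamma_0$ meets each of $\Gamma^1,\dots,\Gamma^N$.
\end{Th}

Thus $N$ arbitrarily small patches suffice, wherever the poles are. For $V=0$ in a rectangle this condition is due to Tenenbaum and Tucsnak \cite{tt}. Theorems \ref{T1} and \ref{T2} answer both control questions of \cite{caz} for the Schr\"odinger equation in rational boxes of dimension $N\geq3$. We do not treat other domains or the wave equation.

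The assumption $N\geq3$ cannot be removed from Theorem \ref{T1}. A counterexample is given by the operator with one boundary pole considered in \cite{caz}, whose critical constant in the plane is $1$.

\begin{Th}[Failure in the plane]\label{T3}
Let $\Omega=(0,\pi)^2$ and $a=(\alpha,0)$ with $0<\alpha<\pi$, and let $\omega=\{x\in\Omega:|x_1-x_2|>\alpha\}$. For almost every $\la<1$, inequality \eqref{obsint} for the operator $A_\la=-\D-\la/|x-a|^2$ fails for all $T>0$.
\end{Th}

The rays through the pole act here as Dirichlet walls. This resembles the superscars predicted by Bogomolny and Schmit \cite{bs} for polygonal billiards.

Let us describe the proofs. In Section \ref{S2} we show that, for some $\delta>0$,
\begin{equation}\label{key}
\|w\|_{L^2(\Omega\cap B_r(a))}\leq Cr^{1/2+\delta}\big(\|w\|_{L^2(\Omega)}+\|(A_V-E)w\|_{L^2(\Omega)}\big),
\end{equation}
with $C$ independent of $r$ and of $E\in\rr$. The exponent $1/2$ corresponds to a wave which crosses the ball once per unit of length travelled. The gain $\delta$ is decisive. Indeed, a free wave with frequencies in a lattice hyperplane has size $r^{3/2-\eps}$ on $B_r(a)$, and the product of the two bounds beats the singularity $r^{-2}$. We prove \eqref{key} by a Pohozaev identity when $r$ is close to the wavelength or smaller, and by counting lattice points for larger $r$.

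In Section \ref{S3} we deduce Theorems \ref{T1} and \ref{T2}. We use an induction on resonant subspaces with averaged potentials. This scheme is due to Anantharaman and Maci\`a \cite{am}; see \cite{bou,bzhu} for versions based on clusters of frequencies. Estimate \eqref{key} allows us to carry it through the poles. Theorem \ref{T3} is proved at the end of that section by making $\la$ complex. Section \ref{S4} lists open problems, and the Appendix contains two auxiliary results of a classical nature.

\begin{obs}
The proofs take place on the torus obtained by reflecting $\Omega$. If the parity conditions are omitted, they also give Theorem \ref{T1} on $\rr^N/(2\pi\zz)^N$.
\end{obs}

\section{A Hardy estimate uniform in the energy}\label{S2}

\subsection{Functional framework}\label{frame}

Let $N\geq3$. After a dilation, $\ell_j=\pi/\sqrt{q_j}$ with positive integers $q_j$. Put
$$X=\prod_{j=1}^N\rr/2\ell_j\zz,\qquad\LL=\prod_{j=1}^N\sqrt{q_j}\,\zz.$$
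The characters of $X$ are $e^{i\xi\cdot x}$, $\xi\in\LL$, and \emph{scalar products of vectors of $\LL$ are integers}. We write $\hat w(\xi)$ for the Fourier coefficients in the corresponding orthonormal basis, and $P_Z$ for the projection on the frequencies in $Z\subset\LL$.

We identify functions on $\Omega$ with functions on $X$ which are odd in each variable. We extend $V$ evenly, and $\Sigma$ now includes the reflected poles. We may assume $\Sigma\neq\emptyset$. Then \eqref{class} holds on $X$, with $b_a$ even under the reflections fixing $a$. From now on norms are computed on $X$, and $\|\cdot\|$, $\|\cdot\|_U$ denote the norms of $L^2(X)$, $L^2(U)$. We set
$$d(x)=\min\{1,\dist(x,\Sigma)\},\qquad U_r=\{x\in X:d(x)\leq r\}.$$

Fix a pole $a$. Consider the operator $-\D_{S}+b_a+(N-2)^2/4$ on the functions on $S^{N-1}$ which are odd under the reflections fixing $a$. Let $s_1\leq s_2\leq\cdots$ be its eigenvalues and $\Psi_j$ real orthonormal eigenfunctions. If $v=r^{-(N-2)/2}\sum_j g_j(r)\Psi_j$, $r=|x-a|$, is a test function in a small punctured ball, then
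\begin{equation}\label{polar}
\int\Big(|\n v|^2+\frac{b_a}{r^2}|v|^2\Big)dx=\sum_j\int_0^1\Big(|g_j'|^2+\frac{s_j}{r^2}|g_j|^2\Big)r\,dr.
\end{equation}
If $s_1<0$, this is negative for some $v$, and dilations show that \eqref{hardy} fails. If $s_1\geq0$, it controls $\|r^{-9/10}v\|^2$, because $|g_j(r)|^2\leq|\log r|\int_0^1|g_j'(t)|^2t\,dt$. It then also absorbs the remainder in \eqref{class}, up to a multiple of $\|v\|^2$. By a partition of unity, \eqref{hardy} holds if and only if $s_1\geq0$ at every pole. This gives \eqref{range}, since the lowest odd spherical harmonic has degree $j_a$.

Assume \eqref{hardy}. Adding a constant to $V$, we may suppose that $A_V\geq1$ and put $\|v\|_{H_V}=\|A_V^{1/2}v\|$. The same partition of unity gives
\begin{equation}\label{improved}
\|d^{-9/10}v\|\leq C\|v\|_{H_V},\qquad\|\n v\|_{X\setminus U_r}\leq C_r\|v\|_{H_V}.
\end{equation}
In particular $H_V$ is compactly embedded in $L^2$. If $w\in D(A_V)$, then $w\in H^2_{\rm loc}(X\setminus\Sigma)$. Moreover $d^{-2}w\in L^1(X)$, by \eqref{improved} and $N\geq3$. Cutting off test functions near the poles, we conclude that
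\begin{equation}\label{distr}
-\D w+Vw=A_Vw\quad\text{in }\mathcal D'(X).
\end{equation}

For $E\in\rr$ and $m\in\LL\setminus\{0\}$ we use the notation
\begin{gather*}
k=\max\{E,1\}^{1/2},\qquad n_E(w)=\|w\|+\|(A_V-E)w\|,\\
\mu(\xi)=\mu_E(\xi)=1+\big||\xi|^2-E\big|,\qquad\kappa_m(\xi)=1+|m\cdot\xi|.
\end{gather*}
Since $\|w\|_{H_V}\leq k\,n_E(w)$, \eqref{improved} and H\"older's inequality give
\begin{equation}\label{crude}
\|d^{-3/4}w\|\lesssim k^{5/6}n_E(w),\qquad\|\n w\|_{X\setminus U_r}\leq C_r\,k\,n_E(w).
\end{equation}
In this section the constants implied by $\lesssim$ are independent of $w$, $E$, $r$ and $m$.

\subsection{Main result}

\begin{Th}[Uniform Hardy estimate]\label{TH}
Assume \eqref{hardy}. There is $\delta\in(0,1/4)$ such that, for all $E\in\rr$ and $w\in D(A_V)$,
\begin{align}
\|w\|_{U_r}&\lesssim r^{1/2+\delta}\,n_E(w),&&0<r\leq1,\label{H1}\\
\sum_{\xi\in\LL}\frac{\mu_E(\xi)}{\kappa_m(\xi)^{1-\delta}}|\hat w(\xi)|^2&\lesssim|m|^\delta\,n_E(w)^2,&&m\in\LL\setminus\{0\}.\label{H2}
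\end{align}
\end{Th}

We need three lemmas. The first two are proved in Subsection \ref{useful}, and the third in the Appendix.

\begin{lema}\label{inner}
There is $c\in(0,1/4)$ such that $\|w\|_{U_r}\lesssim r^{1/2+c}n_E(w)$ for $0<r\leq k^{c-1}$.
\end{lema}

For a bounded weight $p:\LL\to[0,\infty)$ and $0<r\leq1$, put
$$\tau_r(p)=r^N\sup_Q\sum_{\xi\in\LL\cap Q}p(\xi),$$
where $Q$ runs over the closed cubes of side $1/r$ parallel to the axes. The next lemma is a form of the large sieve inequality.

\begin{lema}\label{sieve}
Let $\phi,G\in L^2(X)$, with $\hat\phi$ supported in $\{p>0\}$ and $G$ supported in $U_r$. Then
$$\|\phi\|_{U_r}^2\lesssim\tau_r(p)\sum_{p(\xi)>0}\frac{|\hat\phi(\xi)|^2}{p(\xi)},\qquad\sum_\xi p(\xi)|\hat G(\xi)|^2\lesssim\tau_r(p)\|G\|^2,$$
with constants independent of $p$.
\end{lema}

\begin{lema}\label{count}
Let $Q$ be a cube of side $\rho\geq1$. For every $\eps>0$,
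\begin{equation}\label{circle}
\#\{\xi\in\LL\cap Q:\ m\cdot\xi=l,\ |\xi|^2=j\}\leq C_\eps\rho^{N-3+\eps},
\end{equation}
uniformly in $Q$, $l$, $j$ and $m\in\LL\setminus\{0\}$. If $E=k^2$ and $\rho\leq k$, then for all $t\geq1$
\begin{equation}\label{shell}
\#\{\xi\in\LL\cap Q:\ \mu(\xi)\leq t\}\lesssim\rho^{N-1}(1+t/k).
\end{equation}
\end{lema}

\subsection{Proof of Theorem \ref{TH}}

Take $\delta=c/(20N)$ and normalize $n_E(w)=1$. The quantity
$$M=\sup_{r>0}\,r^{-1/2-\delta}\|w\|_{U_r}$$
is finite by \eqref{crude}. We first prove \eqref{H2} in terms of $M$, and then use it to bound $M$. Put
$$F=(-\D-E)w=(A_V-E)w-Vw\in L^1(X).$$
Below, $s$ runs over $1,\frac12,\frac14,\dots$, and $F_s=F\one_{\{s/2<d\leq s\}}$. Thus $\|F_s\|\lesssim(1+M)s^{-3/2+\delta}$.

\medskip\noindent\textbf{Step 1. The weighted estimate.}
Let $p=\mu^{-1}\kappa_m^{\delta-1}$. On a cube of side $\rho=1/s$, the integer $m\cdot\xi$ takes $O(|m|\rho)$ values and the integer $|\xi|^2$ takes $O(\rho^N)$ values. By \eqref{circle},
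$$\tau_s(p)\lesssim s^N\rho^{N-3+\delta/4}(|m|\rho)^\delta\log(2\rho)\lesssim|m|^\delta s^{3-3\delta/2}.$$
Lemma \ref{sieve} and the triangle inequality give
$$\Big(\sum_\xi p|\hat F|^2\Big)^{1/2}\lesssim\sum_s\tau_s(p)^{1/2}\|F_s\|\lesssim|m|^{\delta/2}(1+M)\sum_ss^{\delta/4}.$$
Since $\mu|\hat w|=|\hat w|+|\hat F|$ and $p\leq 1$, we obtain
\begin{equation}\label{H2M}
\sum_\xi\mu\,\kappa_m^{\delta-1}|\hat w|^2\lesssim|m|^\delta(1+M)^2.
\end{equation}

It remains to show that $M\lesssim1$. For bounded $k$ this follows from \eqref{crude}, so let $E=k^2$ be large. Fix $r\in[k^{c-1},1]$ and put
$$\rho=1/r,\qquad L=\rho^\delta,\qquad\gamma=k^{1-c/2}.$$
Note that $L\leq\rho\leq\gamma$ and $\gamma/k\leq r^{c/2}$. We cover $\LL$ by the sets
$$Z_\infty=\{\mu>\gamma\},\qquad Z_m=\{\mu\leq\gamma,\ |m\cdot\xi|\leq2L^2\mu\}\quad(m\in\LL,\ 0<|m|\leq L),$$
and by the complement $Z_*$ of their union.

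\medskip\noindent\textbf{Step 2. Frequencies far from the energy sphere.}
Let $p=\one_{Z_\infty}/\mu$. We apply \eqref{shell} to the dyadic ranges of $\mu$ between $\gamma$ and $k^2$, and the trivial count to $\mu>k^2$. This gives
$$\tau_s(p)\lesssim s\Big(\frac1\gamma+\frac{\log k}k\Big)\lesssim\frac s\gamma\qquad\text{for }1/k\leq s\leq 1,$$
and likewise $\tau_r(p)\lesssim r/\gamma$. Let $\zeta$ be a cut-off function at scale $1/k$, equal to $1$ on $U_{1/k}$ and supported in $U_{2/k}$. Put $\tilde w=(1-\zeta)w$ and
$$G=(-\D-E)\tilde w=(1-\zeta)F+2\n\zeta\cdot\n w+w\D\zeta.$$
On $\{1/(2k)<d<4/k\}$ we have $|V-E|\lesssim k^2$. Caccioppoli's inequality therefore gives $\|\n\zeta\cdot\n w\|\lesssim1+k^2\|w\|_{U_{4/k}}$. So the dyadic pieces of $G$ vanish for $s<1/k$ and satisfy $\|G_s\|\lesssim1+s^{-2}\|w\|_{U_{4s}}$ otherwise. Using Lemma \ref{inner} when $4s\leq k^{c-1}$, and the definition of $M$ for the other $s$, we find
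$$\sum_ss^{1/2}\|G_s\|\lesssim1+\sum_{s\geq1/k}s^{c-1}+M\sum_{4s>k^{c-1}}s^{-1}\lesssim(1+M)k^{1-c}.$$
On $Z_\infty$ the Fourier coefficients of $\tilde w$ are bounded by $2|\hat G|/\mu$. The two inequalities of Lemma \ref{sieve} now give
$$\|P_{Z_\infty}\tilde w\|_{U_r}\lesssim\tau_r(p)^{1/2}\sum_s\tau_s(p)^{1/2}\|G_s\|\lesssim r^{1/2}k^{-c/2}(1+M).$$
Also $\|\zeta w\|\lesssim k^{-1/2-c}$ by Lemma \ref{inner}. Hence
\begin{equation}\label{far}
\|P_{Z_\infty}w\|_{U_r}\lesssim r^{1/2+c/2}(1+M).
\end{equation}

\medskip\noindent\textbf{Step 3. Resonant frequencies.}
Fix $m$ with $0<|m|\leq L$ and let $p=\one_{Z_m}\kappa_m/\mu$. Then $p\leq3L^2$. Let $Q$ be a cube of side $\rho$. We split $\LL$ into the disjoint progressions $\xi_0+\zz m$.

On one progression, let $t_\pm\in\mathbb C$ be the roots of $R(t)=|\xi_0+tm|^2-E$. At most four integers $t$ are at distance less than $1$ from a root. For the other integers,
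$$p(\xi_0+tm)\leq\frac{1+|R'(t)|}{|R(t)|}\leq\frac2{|t-t_+|}+\frac2{|t-t_-|}.$$
So each progression contributes $O(L^2+\log(2\rho))=O(L^2)$ to the sum of $p$ over $Q$.

Next we count the progressions which meet $Z_m\cap Q$. If $\xi\in Z_m\cap Q$ and $|t|\leq\rho$, then
$$\mu(\xi+tm)\leq\gamma+4\rho L^2\gamma+\rho^2L^2\leq6L^2\rho\gamma.$$
Each of these progressions thus has at least $\rho$ points with $\mu\leq6L^2\rho\gamma$ in a fixed cube of side $3L\rho$. We cover this cube by $O(L^N)$ cubes of side $\rho$ and apply \eqref{shell}. The number of progressions is then
$$\lesssim\rho^{-1}L^N\rho^{N-1}(1+L^2\rho\gamma/k)\lesssim L^{N+2}\rho^{N-1}r^{c/2}.$$
Therefore $\tau_r(p)\lesssim L^{N+4}r^{1+c/2}$. By Lemma \ref{sieve} and \eqref{H2M}, every subset $Z\subset Z_m$ satisfies
$$\|P_Zw\|_{U_r}^2\lesssim L^{N+5}r^{1+c/2}(1+M)^2.$$
The union of the $Z_m$ is a disjoint union of $O(L^N)$ such subsets. By the choice of $\delta$,
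\begin{equation}\label{res}
\|P_{\bigcup Z_m}w\|_{U_r}\lesssim L^{3N}r^{1/2+c/4}(1+M)=r^{1/2+c/10}(1+M).
\end{equation}

\medskip\noindent\textbf{Step 4. The remaining frequencies.}
Distinct points of $Z_*$ are more than $L$ apart. Indeed, suppose that $\xi,\xi+m\in Z_*$ with $0<|m|\leq L$, labelled so that $\mu(\xi+m)\leq\mu(\xi)$. Then $2|m\cdot\xi|\leq|m|^2+2\mu(\xi)\leq3L^2\mu(\xi)$. So $\xi\in Z_m$, a contradiction.

Moreover, $Z_*$ lies within distance $1$ of the sphere $|\xi|=k$. The balls of radius $L/2$ centered at the points of $Z_*\cap Q$ are thus disjoint and lie in a set of volume $O(L\rho^{N-1})$. Hence $\tau_r(\one_{Z_*})\lesssim rL^{1-N}\leq r^{1+2\delta}$, and Lemma \ref{sieve} gives
\begin{equation}\label{sep}
\|P_{Z_*}w\|_{U_r}\lesssim r^{1/2+\delta}.
\end{equation}

We add \eqref{far}, \eqref{res} and \eqref{sep}, and use Lemma \ref{inner} for $r\leq k^{c-1}$. Since $c/10\geq2\delta$,
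$$r^{-1/2-\delta}\|w\|_{U_r}\leq C+Cr^\delta(1+M),\qquad0<r\leq1.$$
Fix $r_1\leq 1$ with $Cr_1^\delta\leq1/2$. For $r\geq r_1$ the left side is at most $1/r_1$. Thus $M\leq C+1/r_1+(1+M)/2$, and $M\lesssim1$. \qed

\subsection{Proofs of useful lemmas}\label{useful}

\begin{proof}[Proof of Lemma \ref{inner}]
Let $n_E(w)=1$. By \eqref{crude} we may assume that $E=k^2$ is large. Place a pole at the origin and view $w$ as a periodic function on $\rr^N$. Fix $r_0>0$ such that $d(x)=|x|$ for $|x|\leq3r_0$. For all $r>0$ define
$$w_j(r)=r^{\frac{N-1}2}\int_{S^{N-1}}w(r\theta)\Psi_j(\theta)\,d\theta,\qquad\alpha_j^2=\int_{r_0}^{2r_0}\big(|w_j|^2+k^{-2}|w_j'|^2\big)dr.$$
By \eqref{crude}, $\sum_j\alpha_j^2\lesssim1$. Put $K_j=\|\Psi_j\|_{C^1}+\|\D_S\Psi_j\|_{L^\infty}$. Elliptic regularity and Weyl's law on the sphere give a constant $C_1$ such that
\begin{equation}\label{weyl}
\sum_{s_j\leq J}K_j^2\lesssim J^{C_1},\qquad J\geq1.
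\end{equation}

\noindent\textbf{Step 1. A periodic function contains little of each spherical wave.}
We claim that
\begin{equation}\label{alpha}
\alpha_j^2\lesssim K_j^2/L,\qquad\text{where now } L=k^{1/(10N)}.
\end{equation}
Let $F=(-\D-k^2)w$. Since $d^{-5/4}\in L^2(X)$, \eqref{crude} gives $\|F\|_{L^1(X)}\lesssim k^{5/6}$. By \eqref{distr}, in the sense of distributions on $(0,\infty)$,
$$-w_j''-k^2w_j=r^{\frac{N-1}2}\int_{S^{N-1}}\Big(F\Psi_j+\frac{w}{r^2}\Big(\D_S-\frac{(N-1)(N-3)}4\Big)\Psi_j\Big)d\theta.$$
The right side is $O(K_jL^Nk^{5/6})$ in $L^1(r_0,2L)$. By variation of constants, on $[r_0,2L]$,
\begin{equation}\label{wkb}
w_j(r)=c_+e^{ikr}+c_-e^{-ikr}+e_j(r),\qquad|e_j|+k^{-1}|e_j'|\lesssim K_jL^Nk^{-1/6}\leq K_jL^{-1/2}.
\end{equation}
Take $\phi\in C_0^\infty(1,2)$ with integral $1$, and put
$$\Phi_\pm(x)=L^{-1}\phi(|x|/L)\,|x|^{-\frac{N-1}2}e^{\mp ik|x|}\Psi_j(x/|x|).$$
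Then \eqref{wkb} gives
\begin{equation}\label{cpm}
\int_{\rr^N}w\Phi_\pm\,dx=c_\pm+O(|c_\mp|/k)+O(K_jL^{-1/2}).
\end{equation}
On the other hand, let $y$ run over the periods of $X$. By the Cauchy--Schwarz inequality on $X$,
$$\Big|\int_{\rr^N}w\Phi_\pm\,dx\Big|^2\leq\Big\|\sum_y\Phi_\pm(\cdot+y)\Big\|^2=\sum_y\int_{\rr^N}\Phi_\pm(x)\overline{\Phi_\pm(x+y)}\,dx.$$
The term $y=0$ is $O(1/L)$. There are $O(L^N)$ other non-zero terms. Each is an oscillatory integral with phase $\mp k(|x|-|x+y|)$ and with an amplitude of $C^1$ norm $O(K_j^2)$. On its support the second derivatives of $|x|-|x+y|$ are bounded, and
$$\Big|\frac x{|x|}-\frac{x+y}{|x+y|}\Big|\geq\frac{|y|\dist(x,\rr y)}{|x|\,|x+y|}\gtrsim\frac{\dist(x,\rr y)}{L^2}.$$
We cut off smoothly the tube $\dist(x,\rr y)\lesssim k^{-1/4}$. It contributes $O(K_j^2Lk^{-1/2})$, because $N\geq3$. One integration by parts bounds the rest by $O(K_j^2L^{N+4}k^{-1/2})$. As $k^{-1/2}=L^{-5N}$, the whole sum is $O(K_j^2/L)$. Now \eqref{cpm} gives $|c_\pm|\lesssim K_jL^{-1/2}$, and \eqref{alpha} follows from \eqref{wkb}.

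\medskip\noindent\textbf{Step 2. A weighted Pohozaev identity.}
Multipliers of the type used here are standard in $\rr^N$, see \cite{bpst}. Let $\zeta$ be smooth, equal to $1$ on $[0,r_0]$ and supported in $[0,2r_0)$. The function $v_j=\zeta w_j$ solves
\begin{equation}\label{ode}
-v_j''+\frac{s_j-1/4}{r^2}v_j-k^2v_j=g_j.
\end{equation}
Here $g_j$ collects the commutator with $\zeta$, the contribution of $(A_V-E)w$ and that of the remainder in \eqref{class}. Put $G_j=k^{-1}\|r^{1/4}g_j\|_{L^2(0,\infty)}$. Then $\|g_j\|_{L^1}\lesssim kG_j$, and by \eqref{crude}
\begin{equation}\label{Gj}
G_j\lesssim\alpha_j+\beta_j,\qquad\text{with }\sum_j\beta_j^2\lesssim k^{-2}\big(1+\|d^{-3/4}w\|\big)^2\lesssim k^{-1/3}.
\end{equation}

Suppose first that $\sigma:=\sqrt{s_j}>1/2$. With $f=g_j+k^2v_j\in L^1$ we have
$$v_j=\frac1{2\sigma}\Big(r^{\frac12-\sigma}\int_0^rt^{\frac12+\sigma}f\,dt+r^{\frac12+\sigma}\int_r^\infty t^{\frac12-\sigma}f\,dt\Big)+B_1r^{\frac12+\sigma}+B_2r^{\frac12-\sigma}.$$
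Since $r^{-3/4}v_j\in L^2$, we have $B_2=0$. Hence $v_j/r$ and $v_j'$ are bounded near $0$. We may therefore multiply \eqref{ode} by $r^\eps\overline{v_j'}$, $0<\eps<1$, and integrate without boundary terms:
$$\eps\int r^{\eps-1}\big(|v_j'|^2+k^2|v_j|^2\big)dr+(2-\eps)\Big(s_j-\frac14\Big)\int r^{\eps-3}|v_j|^2dr=2\re\int r^\eps g_j\overline{v_j'}\,dr.$$
By the Cauchy--Schwarz inequality, the left side is at most $C_\eps k^2G_j^2$. Thus, for $R\leq r_0$,
\begin{equation}\label{mode}
\int_0^R|w_j|^2dr\leq C_\eps R^{1-\eps}G_j^2\min\Big\{1,\frac{k^2R^2}{s_j-1/4}\Big\}.
\end{equation}

There remain finitely many $j$ with $0\leq\sigma\leq1/2$; these include the critical mode. For them the homogeneous equation has the Bessel solutions $\sqrt{kr}J_\sigma(kr)$ and $\sqrt{kr}Y_\sigma(kr)$. Both are bounded on $(0,\infty)$, and their Wronskian is $2k/\pi$. Solving \eqref{ode} from $r=2r_0$ inwards gives $|v_j|\lesssim k^{-1}\|g_j\|_{L^1}\lesssim G_j$. So \eqref{mode} holds with the minimum replaced by $1$.

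\medskip\noindent\textbf{Step 3. Summation.}
Let $c_1>0$ be small, $J=k^{4c_1}$ and $R\leq k^{c_1-1}$. We sum \eqref{mode} separately over $s_j\leq J$ and $s_j>J$. By \eqref{weyl}, \eqref{alpha} and \eqref{Gj},
$$\|w\|_{B_R}^2\leq C_\eps R^{1-\eps}\Big(k^{-1/3}+\frac{J^{C_1}}L+\frac{k^2R^2}J\Big)\leq C_\eps R^{1-\eps}k^{-2c_1},$$
once $c_1$ is fixed small enough. Take $\eps=c_1/10$. If $R\geq k^{-10}$, the right side is $O(R^{1+c_1/10})$. If $R\leq k^{-10}$, then \eqref{crude} gives $\|w\|_{B_R}\lesssim R^{3/4}k^{5/6}\leq R^{2/3}$. There are finitely many poles, so the lemma holds with $c=c_1/20$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sieve}]
For $r=1$ this follows from Parseval's identity. Let $r<1$. Take a Schwartz function $\psi_0\geq\one_{B_1}$ on $\rr^N$ with Fourier transform supported in $B_{1/2}$. Let $\psi$ be the periodization of $\sum_{a\in\Sigma}\psi_0((x-a)/r)$. Then $\psi\geq\one_{U_r}$, $|\hat\psi|\lesssim r^N$, and $\hat\psi(\xi)=0$ for $|\xi|>1/(2r)$. Writing $\hat\phi=\sqrt p\,f$, we get
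$$\int_X\psi|\phi|^2dx\lesssim r^N\!\!\sum_{|\xi-\xi'|\leq1/(2r)}\!\!\big(p(\xi')|f(\xi)|^2+p(\xi)|f(\xi')|^2\big)\lesssim\tau_r(p)\sum_\xi|f(\xi)|^2.$$
This is the first inequality. The second one is its dual.
\end{proof}

\section{Applications to controllability}\label{S3}

\subsection{A compactness criterion}

We keep the setting of Section \ref{S2}. Both positive results follow from the next statement, in which different frequencies may be observed in different places.

\begin{prop}\label{crit}
Let $\LL=Z^1\cup\dots\cup Z^J$, let $\omega_1,\dots,\omega_J\subset X$ be non-empty open sets, and let $T>0$. Let $u_n(t)=e^{-itA_V}u_n(0)$ with $\|u_n(0)\|\leq1$. Assume that
\begin{equation}\label{hyp}
\chi(t)P_{Z^j}(\psi u_n)\to0\quad\text{in }L^2(\rr\times X)
\end{equation}
for all $j$, all $\chi\in C_0^\infty(0,T)$ and all $\psi\in C_0^\infty(\omega_j)$. Then $\|u_n(0)\|\to0$.
\end{prop}

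We first transfer Theorem \ref{TH} to the evolution. For $\chi\in C_0^\infty(\rr)$ and a function $u(t)$, write
$$u^\chi_E=\int_\rr\chi(t)e^{itE}u(t)\,dt.$$
If $u=e^{-itA_V}u_0$, then $u_E^\chi\in D(A_V)$ and $(A_V-E)u^\chi_E=-iu_E^{\chi'}$. So $\int n_E(u_E^\chi)^2dE\leq C_\chi\|u_0\|^2$. Theorem \ref{TH} and Plancherel's formula give
\begin{align}
\|\chi u\|_{L^2(\rr\times U_r)}&\leq C_\chi r^{1/2+\delta}\|u_0\|,\label{E1}\\
\int_\rr\sum_\xi\frac{\mu_E(\xi)}{\kappa_m(\xi)^{1-\delta}}\big|\widehat{u^\chi_E}(\xi)\big|^2dE&\leq C_{\chi,m}\|u_0\|^2.\label{E2}
\end{align}
By \eqref{E1} and $N\geq3$, we have $\|\chi Vu\|_{L^1}\leq C_\chi\|u_0\|$. Hence, by \eqref{distr} and density, $iu_t+\D u-Vu=0$ in $\mathcal D'(\rr\times X)$.

Call a bounded sequence in $L^\infty(\rr;L^2(X))$ \emph{tame} if the left side of \eqref{E2} is bounded along it, for each $\chi$ and each $m\neq 0$. The sequences $u_n$ and $P_Zu_n$ are tame. So is any bounded sequence of free waves $e^{it\D}z_n(0)$, with no parity assumed.

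\begin{lema}\label{nonres}
Let $u_n$ and $z_n$ be tame, $\chi\in C_0^\infty(\rr)$ and $m\in\LL\setminus\{0\}$. There is $C$ such that, for all $n$ and all $K\geq2|m|^2$,
$$\Big|\int_\rr\chi\,\big\langle u_n,e^{im\cdot x}P_{\{|m\cdot\xi|>K\}}z_n\big\rangle dt\Big|\leq CK^{-\delta/2}.$$
\end{lema}

\begin{proof}
Take $\chi_1\in C_0^\infty(\rr)$ equal to $1$ on the support of $\chi$. By Plancherel's formula the left side is at most
$$\int_\rr\sum_{|m\cdot\xi|>K}\big|\widehat{(u_n)^\chi_E}(\xi+m)\big|\,\big|\widehat{(z_n)^{\chi_1}_E}(\xi)\big|\,dE.$$
In this sum $\mu_E(\xi)+\mu_E(\xi+m)\geq\big|2m\cdot\xi+|m|^2\big|\geq|m\cdot\xi|$. Also $\kappa_m\leq2|m\cdot\xi|$ at both $\xi$ and $\xi+m$. So the weight in \eqref{E2} is at least $K^\delta/4$ at one of these two points. We split the sum accordingly and apply the Cauchy--Schwarz inequality.
\end{proof}

We also need a unique continuation property, proved in the Appendix.

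\begin{lema}\label{ucp}
Let $O\subset\rr^N$ be open and connected, and let $W\in L^p_{\rm loc}(O)$ for all $p<\infty$. If $u\in L^2_{\rm loc}((0,T)\times O)$ solves $iu_t+\D u-Wu=0$ and vanishes on $(0,T)\times O'$ for some non-empty open set $O'\subset O$, then $u=0$.
\end{lema}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $\Lambda\subset\rr^N$ be a subspace spanned by vectors of $\LL$, and let $\pi_\Lambda$ be the orthogonal projection on it. We prove, by descending induction on $\dim\Lambda$, that
\begin{equation}\label{ind}
\chi P_{\{|\pi_\Lambda\xi|\leq K\}}u_n\to0\ \text{ in }L^2(\rr\times X),\qquad\forall\,K>0,\ \forall\,\chi\in C_0^\infty(0,T).
\end{equation}
For $\Lambda=\{0\}$ this is the conclusion, since $\|u_n(t)\|$ is constant in time.

Assume \eqref{ind} for all subspaces of larger dimension; for $\Lambda=\rr^N$ there is nothing to assume. The set $\pi_\Lambda\LL$ has finitely many points in each ball, because scalar products in $\LL$ are integers. So it suffices to fix $\eta\in\pi_\Lambda\LL$ and $j$, and to prove that $\chi P_Zu_n\to0$ for
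$$Z=\{\xi\in Z^j:\ \pi_\Lambda\xi=\eta\}.$$
Let $X_\Lambda$ be the image of $\Lambda^\perp$ in $X$. It is a closed subtorus. We write $[f]$ for the average of $f$ over the translations by $X_\Lambda$. This operation keeps exactly the frequencies in $\Lambda$.

\medskip\noindent\textbf{Step 1. Invariance.}
Let $z_n=P_Zz_n$ be a tame sequence. Let $\varrho$ be any weak limit point of $u_n\overline{z_n}$ among the measures on $(0,T)\times X$. By \eqref{hyp}, $\varrho$ vanishes on $(0,T)\times\omega_j$.

Let $m\in\LL\setminus\Lambda$. The frequencies of $e^{im\cdot x}P_{\{|m\cdot\xi|\leq K\}}z_n$ have bounded projection on $\Lambda+\rr m$. The induction hypothesis and Lemma \ref{nonres} thus give $|\int\chi e^{-im\cdot x}d\varrho|\leq CK^{-\delta/2}$ for all large $K$. So these integrals vanish, and $\varrho$ is invariant under $X_\Lambda$.

If $\Lambda=\{0\}$, then $X_\Lambda=X$ and it follows that $\varrho=0$. The choice $z_n=P_Zu_n$ then gives $\chi P_Zu_n\to0$. From now on $\Lambda\neq\{0\}$, and we fix a non-zero $m_0\in\Lambda\cap\LL$. Note that $m_0\cdot\xi$ is constant on $Z$.

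\medskip\noindent\textbf{Step 2. The limit equation.}
Let $z_n=e^{it\D}z_n(0)$, where $z_n(0)$ are arbitrary trigonometric polynomials with frequencies in $Z$ and norm at most $1$. Differences of points of $Z$ are orthogonal to $\Lambda$, so $[|z_n|^2]$ is a bounded constant. Therefore $|[u_n\overline{z_n}]|^2\leq C[|u_n|^2]$, and $\varrho=[\varrho]$ belongs to $L^2((0,T)\times X)$.

The parts of $z_n$ with different values of $|\xi|^2$ are orthogonal in $L^2(0,2\pi)$ at each point $x$. Each part has its frequencies in the intersection of a sphere and a hyperplane. Lemma \ref{sieve} and \eqref{circle} give
$$\|z_n\|_{L^2((0,T)\times U_s)}\leq Cs^{3/2-\delta/2}.$$
Together with \eqref{E1}, a sum over dyadic $s$ yields
\begin{equation}\label{ui}
\int_0^T\!\!\int_{U_r}|V|\,|u_n|\,|z_n|\,dx\,dt\leq C\sum_{s\leq2r}s^{-2}s^{1/2+\delta}s^{3/2-\delta/2}\leq Cr^{\delta/2}.
\end{equation}
Since $V$ is continuous off $\Sigma$, it follows that $V\varrho\in L^1$ and that $Vu_n\overline{z_n}\rightharpoonup V\varrho$ along the subsequence defining $\varrho$.

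Let $\varphi\in C_0^\infty((0,T)\times X)$ be invariant under $X_\Lambda$. Then $\n\varphi\cdot\n z_n=i(\eta\cdot\n\varphi)z_n$. Testing the equation of $u_n$ against $\varphi z_n$ gives
$$\iint u_n\overline{z_n}\ \overline{(i\p_t+\D+2i\eta\cdot\n-V)\varphi}\,dx\,dt=0.$$
We pass to the limit. Since $\varrho$ and $\varphi$ are invariant, we may replace $V$ by $[V]$. The resulting identity extends to all test functions by averaging. Thus
\begin{equation}\label{limit}
(i\p_t+\D+2i\eta\cdot\n-[V])\varrho=0\quad\text{in }\mathcal D'((0,T)\times X).
\end{equation}

\medskip\noindent\textbf{Step 3. The limit vanishes.}
Lift $\varrho$ to $\rr^N$. By \eqref{limit}, $e^{i\eta\cdot x}\varrho$ solves the equation of Lemma \ref{ucp} with $W=[V]-|\eta|^2$. The potential $W$ is continuous outside the lift $S$ of $\Sigma+X_\Lambda$. The set $S$ is a locally finite union of affine subspaces of codimension $\dim\Lambda$.

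If $\dim\Lambda\geq2$, we take $O=\rr^N\setminus S$, which is connected and has full measure. If $\dim\Lambda=1$, we have averaged over $N-1\geq2$ dimensions. Hence $|W|\leq C(1+|\log\dist(x,S)|)$, and we take $O=\rr^N$. In both cases Lemma \ref{ucp} gives $\varrho=0$.

\medskip\noindent\textbf{Step 4. Strong convergence.}
Put $y_n(t)=e^{-it\D}P_Zu_n(t)$. We have shown that $\int\chi\langle y_n(t),z_n(0)\rangle dt\to0$ for every choice of $z_n(0)$ as in Step 2. Hence $\|\int\chi y_n\,dt\|\to0$ for every $\chi\in C_0^\infty(0,T)$. Applying this to $\chi e^{it\tau}$, we see that $\|(y_n)^\chi_\tau\|\to0$ boundedly for each $\tau\in\rr$. On the other hand, \eqref{E2} with $m=m_0$ and $E=|\xi|^2+\tau$ gives
$$\int_\rr(1+|\tau|)\|(y_n)^\chi_\tau\|^2d\tau\leq C.$$
So $\chi y_n\to0$ in $L^2(\rr\times X)$, and the same holds for $\chi P_Zu_n$.
\end{proof}

\subsection{Internal control}

\begin{proof}[Proof of Theorem \ref{T1}]
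1. If \eqref{obsint} fails, there are solutions with $\|u_n(0)\|=1$ which tend to $0$ in $L^2((0,T)\times\omega)$. This contradicts Proposition \ref{crit} with $J=1$.

2. Any self-adjoint extension $A$ is unbounded from below. So there are $E_n\to-\infty$ and unit vectors $w_n\in D(A)$ with $(A-E_n)w_n\to0$. Take a real $\psi\in C_0^\infty(\Omega\setminus\Sigma)$ equal to $1$ on $\omega$. Testing against $\psi^2w_n$ gives $|E_n|\,\|\psi w_n\|^2\leq C$. Since $e^{-itA}w_n-e^{-itE_n}w_n\to0$ uniformly on $[0,T]$, inequality \eqref{obsint} fails.
\end{proof}

\subsection{Boundary control}

Fix $\vartheta\in C^\infty(X)$, even in each variable, vanishing near $\Sigma$ and equal to $1$ near $\overline{\Gamma_0}$. Put
$$Z^j=\{\xi\in\LL:\ |\xi_j|=\max_l|\xi_l|\},\qquad1\leq j\leq N.$$
The following lemma is proved at the end of this subsection.

\begin{lema}\label{traces}
For all $E\in\rr$ and $w\in D(A_V)$,
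\begin{equation}\label{tr1}
\|\p_\nu w\|^2_{L^2(\Gamma_0\cap\Gamma^j)}\leq Ck\,n_E(w)\,\|\p_j(\vartheta w)\|.
\end{equation}
If $\Gamma_0$ meets $\Gamma^j$, there is a ball $\omega_j\subset X$, independent of $E$ and $w$, such that for all $\psi\in C_0^\infty(\omega_j)$
\begin{equation}\label{tr2}
k\|P_{Z^j}(\psi w)\|\leq C_\psi\big(\|\p_\nu w\|_{L^2(\Gamma_0)}+n_E(w)\big).
\end{equation}
\end{lema}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1. Hidden regularity.}
Let $v=e^{-itA_V}v_0$ with $v_0\in D(A_V)$. The spectral theorem gives $\int k^2n_E(v_E^\chi)^2dE\leq C_\chi\|v_0\|_{H_V}^2$. We integrate \eqref{tr1} in $E$ and use \eqref{improved}:
\begin{equation}\label{hidden}
\|\chi\p_\nu v\|^2_{L^2(\rr\times(\Gamma_0\cap\Gamma^j))}\leq C_\chi\|v_0\|_{H_V}\|\chi\p_j(\vartheta v)\|_{L^2(\rr\times X)}\leq C_\chi\|v_0\|_{H_V}^2.
\end{equation}
By density this defines $\p_\nu v$ for $v_0\in H_V$. So \eqref{bdry} is well posed by transposition, and it remains to decide when \eqref{obsbdry} holds.

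\medskip\noindent\textbf{Step 2. Sufficiency.}
Suppose that $\Gamma_0$ meets every $\Gamma^j$ and that \eqref{obsbdry} fails. Take solutions with $\|v_n(0)\|_{H_V}=1$ and $\p_\nu v_n\to0$ in $L^2((0,T)\times\Gamma_0)$. Let $v$ be the solution issued from a weak limit point of $v_n(0)$. By \eqref{hidden}, $\p_\nu v=0$ on $(0,T)\times\Gamma_0$. For $\chi\in C_0^\infty(0,T)$, the function $\int\chi v\,dt$ is $H^2$ near $\Gamma_0$ and has zero Cauchy data there. So $v|_\Omega$, extended by zero across a flat piece of $\Gamma_0$, is still a solution. Lemma \ref{ucp}, applied away from the poles, gives $v=0$. By compactness, $\|v_n(0)\|\to0$.

Put $u_n=A_V^{1/2}v_n$, so that $\|u_n(0)\|=1$. For $s\geq1$ we have $|s^{1/2}-k|\leq|s-E|$, and hence $\|(A_V^{1/2}-k)w\|\leq n_E(w)$. Thus \eqref{tr2} also bounds $\|P_{Z^j}(\psi A_V^{1/2}w)\|$. We apply this to $w=(v_n)_E^\chi$ with $\chi\in C_0^\infty(0,T)$, square and integrate in $E$:
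$$\|\chi P_{Z^j}(\psi u_n)\|_{L^2(\rr\times X)}\leq C\big(\|\chi\p_\nu v_n\|_{L^2(\rr\times\Gamma_0)}+\|v_n(0)\|\big)\to0.$$
This contradicts Proposition \ref{crit}.

\medskip\noindent\textbf{Step 3. Necessity.}
Suppose that $\Gamma_0\cap\Gamma^1=\emptyset$. Let $V_0$ be the mean value of $V$, and put
$$\xi^n=(\sqrt{q_1}\,n^N,\sqrt{q_2}\,n^{N-1},\dots,\sqrt{q_N}\,n),\qquad\Phi_n=\prod_j\sin(\xi_j^nx_j),\qquad E_n=|\xi^n|^2+V_0.$$
Then $|m\cdot\xi^n|\to\infty$ for each $m\in\LL\setminus\{0\}$. Let $w\in D(A_V)$ satisfy $n_{E_n}(w)\leq1$. By \eqref{distr},
\begin{equation}\label{pair}
\langle(A_V-E_n)w,e^{i\xi^n\cdot x}\rangle=\langle(V-V_0)w,e^{i\xi^n\cdot x}\rangle.
\end{equation}
We claim that this tends to $0$, uniformly in $w$. Let $\sigma=(1+\delta)/2$. By \eqref{H1}, $\|d^{-\sigma}w\|\leq C$. Since $d^\sigma V$ and $d^{-\sigma}$ are in $L^2$, we can approximate $V-V_0$ in the norm $\|d^\sigma\cdot\|$ by trigonometric polynomials of mean zero. So it suffices to check that $\hat w(\xi^n-m)\to0$ uniformly, for each $m\neq0$. This holds because $\|Vw\|_{L^1}\leq C$ gives $|\hat w|\leq C/\mu_{E_n}$, and $\mu_{E_n}(\xi^n-m)\to\infty$.

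The odd part of $e^{i\xi^n\cdot x}$ is $i^N\Phi_n$. Taking $w=(A_V-E_n-i)^{-1}f$ with $\|f\|\leq 1/2$ in \eqref{pair}, we get $(A_V-E_n)(A_V-E_n+i)^{-1}\Phi_n\to0$. Hence there are $\eps_n\to0$ such that the spectral projection $w_n$ of $\Phi_n$ on $[E_n-\eps_n,E_n+\eps_n]$ satisfies $\|w_n-\Phi_n\|\to0$.

Let $v_n=e^{-itA_V}w_n$. Locally uniformly in $t$, the function $\vartheta(v_n-e^{-itE_n}\Phi_n)$ is $o(1)$ in $L^2$ and $O(E_n)$ in $H^2$. So it is $o(E_n^{1/2})$ in $H^1$. Therefore $\|\p_j(\vartheta v_n)\|=o(E_n^{1/2})$ for $j\geq2$. By \eqref{hidden}, the right side of \eqref{obsbdry} is $o(E_n)$, while the left side is comparable to $E_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{traces}]
Let $j=1$ and $n_E(w)=1$. Put $z=\vartheta w\in H^2(X)$ and $G=(-\D-E)z$. By \eqref{crude}, $\|G\|+\|\n z\|\leq Ck$. The Rellich identity
$$\frac{\ell_1}4\int_{\Gamma^1}|\p_\nu z|^2d\sigma=\int_\Omega|\p_1z|^2dx-\re\int_\Omega G\Big(\Big(x_1-\frac{\ell_1}2\Big)\p_1\bar z+\frac{\bar z}2\Big)dx$$
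and Poincar\'e's inequality in $x_1$ give \eqref{tr1}.

For \eqref{tr2} we may assume that $E=k^2$ is large. Write $x=(x_1,x')$. By symmetry, we may suppose that $\Gamma_0$ contains $\{0\}\times B_{2\ell}(y')$ and that $[-\ell,\ell]\times\overline{B_{2\ell}(y')}$ contains no pole. Take $\phi\in C_0^\infty(B_{2\ell}(y'))$ equal to $1$ on $B_\ell(y')$. For $|x_1|<\ell$,
$$(\p_1^2+k^2+\D')(\phi w)=G_1+G_2,\qquad G_1=\phi(\D+k^2)w,\quad G_2=[\D',\phi]w.$$
In $L^2$ of this slab, $G_1=O(1)$ and $G_2=O(k)$. Moreover $G_2$ vanishes for $|x'-y'|<\ell$.

Take $\beta\in C_0^\infty(\{|\xi'|<1\})$ with $\beta=1$ for $|\xi'|^2\leq1-1/(2N)$. With $D'=-i\n_{x'}$, put
$$S(t)=\beta(D'/k)\frac{\sin\big(t\sqrt{k^2-|D'|^2}\big)}{\sqrt{k^2-|D'|^2}}.$$
Then $\|S(t)\|\leq C/k$. Since $w=0$ on $x_1=0$,
$$\beta(D'/k)(\phi w)(x_1)=S(x_1)\big(\phi\,\p_1w|_{x_1=0}\big)+\int_0^{x_1}S(x_1-t)(G_1+G_2)(t)\,dt.$$
The kernel of $S(t)$ is a periodization of oscillatory integrals with phases $k(x'\cdot\zeta\pm t\sqrt{1-|\zeta|^2})$, where $\zeta$ is in the support of $\beta$. Choose $\ell'\leq\ell/2$ so small that the gradients of these phases are at least $k|x'|/2$ for $|t|\leq\ell'$ and $|x'|\geq\ell/2$. Let $\omega_1$ be the ball of radius $\ell'$ centered at $(0,y')$. By integration by parts, the contribution of $G_2$ on $\omega_1$ decays faster than any power of $k$. Since $[\beta(D'/k),\psi]=O(1/k)$ on $L^2$, we obtain
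$$k\|\beta(D'/k)(\psi w)\|\leq C\big(\|\p_\nu w\|_{L^2(\Gamma_0)}+1\big).$$
Finally, if $\xi\in Z^1$ and $\beta(\xi'/k)\neq1$, then $|\xi|^2\geq\frac N{N-1}|\xi'|^2\geq\frac{N-1/2}{N-1}k^2$. Since $\|(\D+k^2)(\psi w)\|\leq Ck$, these frequencies contribute $O(1/k)$ to $\|P_{Z^1}(\psi w)\|$.
\end{proof}

\subsection{The case $N=2$}

We first take $\im\la>0$, so that the pole is absorbing, and then return to the real axis by analyticity. This is in the spirit of spectral averaging, see \cite{sw}.

\begin{proof}[Proof of Theorem \ref{T3}]
We work with odd functions on $X=\rr^2/(2\pi\zz)^2$. In this proof $V$ is the even extension of $|x-a|^{-2}$, with poles $(\pm\alpha,0)$, and $k$ is a positive integer. By the Hardy inequality in a half-plane, $A_\la=-\D-\la V$ is defined by a closed sectorial form on $H_0^1(\Omega)$ when $\re\la<1$. If also $\im\la\geq0$, the resolvent $R_k(\la)=(A_\la-2k^2-i)^{-1}$ exists, and $w=R_k(\la)F$ satisfies
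\begin{equation}\label{abs}
\|w\|^2+\im\la\int_XV|w|^2dx=\im\langle w,F\rangle\leq\|F\|^2.
\end{equation}
Each $R_k$ is holomorphic near this set of $\la$.

Let $I=(-\alpha,\alpha)$. For $y\in I$, let $W(y)$ be the mean of $V$ on the closed line $x_1-x_2=y$. Then $W$ is continuous and comparable to $1/(\alpha-|y|)$. The operator $h_\la=-2\p_y^2-\la W$, with form domain $H_0^1(I)$, is defined for all $\la\in\mathbb C$ and has compact resolvent. Put $R(\la)=(h_\la-i)^{-1}$, which is holomorphic near $\{\im\la\geq0\}$.

Let $e_k=\sqrt{2/\pi}\,e^{ik(x_1+x_2)}$. For $f\in L^2(I)$, extended by zero to $\rr/2\pi\zz$, let $J_kf$ be the projection of $e_kf(x_1-x_2)$ on the odd functions. The operators $J_k$ are uniformly bounded, and $\langle J_kf,J_kg\rangle\to\langle f,g\rangle$ by the Riemann--Lebesgue lemma. Also $J_kf=0$ on $\omega$, because $\pm x_1\pm x_2\notin I+2\pi\zz$ there.

\medskip\noindent\textbf{Step 1. Complex coupling.}
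We claim that, for $\re\la<1$ and $\im\la>0$,
\begin{equation}\label{weak}
\phi_k(\la):=J_k^*R_k(\la)J_kf\rightharpoonup R(\la)f\quad\text{in }L^2(I).
\end{equation}
Put $w_k=R_k(\la)J_kf$ and let $\phi$ be a weak limit point of $\phi_k(\la)$. Let $\psi\in C_0^\infty(I)$, viewed as a function of $x_1-x_2$, and let $g=e^{ilx_2}\psi$ with $l\in\zz$. Then $g$ is supported away from the poles, and
$$(-\D-2k^2)(e_kg)=e_k(2klg-\D g).$$
For $l\neq0$, testing the equation of $w_k$ against $e_kg$ gives $\langle w_k,e_kg\rangle=O(1/k)$. The function $(V-W)\psi$ lies in the closed span of such $g$ in $L^2$. Hence $\langle w_k,e_k(V-W)\psi\rangle\to0$. The test with $l=0$ now gives
$$-2\phi''-\la W\phi-i\phi=f\quad\text{in }I.$$
By \eqref{abs}, $V^{1/2}w_k$ is bounded in $L^2$. Therefore
$$|\langle\phi,W\psi\rangle|\leq\limsup_k|\langle w_k,e_kV\psi\rangle|\leq C\|W^{1/2}\psi\|_{L^2(I)},$$
so $W^{1/2}\phi\in L^2(I)$. The equation then gives $|\phi'(y)|^2\leq C(1+|\log(\alpha-|y|)|)$, and $\phi\in H^1(I)$. As $W$ is not integrable at either endpoint, $\phi(\pm\alpha)=0$. Thus $\phi=R(\la)f$.

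\medskip\noindent\textbf{Step 2. Real coupling.}
Let $S\subset(-\infty,1)$ be a compact interval. For $\la\in S$, \eqref{abs} gives
\begin{equation}\label{expand}
\|R_k(\la)J_kf-J_kR(\la)f\|^2=\im\langle\phi_k(\la),f\rangle-2\re\langle\phi_k(\la),R(\bar\la)f\rangle+\|J_kR(\la)f\|^2.
\end{equation}
Both scalar products are holomorphic in $\la$ and uniformly bounded on a thin closed rectangle with lower side $S$. We move their integrals over $S$ to the other three sides, pass to the limit by \eqref{weak} and dominated convergence, and move back. The integral of \eqref{expand} over $S$ thus tends to
$$\int_S\big(\im\langle R(\la)f,f\rangle-\|R(\la)f\|^2\big)d\la=0.$$
We apply a diagonal argument to a countable dense set of $f$ and an exhausting sequence of intervals. This gives a subsequence of $k$ along which, for almost every $\la<1$,
\begin{equation}\label{strong}
\|R_k(\la)J_kf-J_kR(\la)f\|\to0\qquad\text{for all }f\in L^2(I).
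\end{equation}

\medskip\noindent\textbf{Step 3. Quasimodes.}
Fix such a $\la$. Let $f$ be a normalized eigenfunction of $h_\la$, with eigenvalue $E_0$, and put $z_k=(E_0-i)R_k(\la)J_kf$. By \eqref{strong}, $\|z_k-J_kf\|\to0$. So $\|z_k\|\to1$, $\|z_k\|_\omega\to0$ and
$$(A_\la-2k^2-E_0)z_k=(E_0-i)(J_kf-z_k)\to0.$$
The solutions $e^{-itA_\la}z_k$ therefore violate \eqref{obsint} for every $T$.
\end{proof}

\section{Open problems}\label{S4}

\noindent\textbf{1. Irrational boxes.} The bound \eqref{circle} is arithmetic, and \eqref{ui} tolerates only a small loss in it. We do not know whether Theorem \ref{T1} holds in every box of dimension $N\geq3$.

\medskip\noindent\textbf{2. The plane.} In Theorem \ref{T3} the value $\la=0$ is exceptional, by \cite{jaf}. We do not know whether it is the only exceptional value, nor which open sets control the equation when $\la\neq0$.

\medskip\noindent\textbf{3. Interacting particles.} The potential $\sum_{i<j}\la|x_i-x_j|^{-2}$, $x_i\in\rr^3$, is singular on intersecting subspaces. Lemma \ref{inner} uses that the poles are isolated. An estimate like \eqref{key} near multiple collisions remains to be found.

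\section{Appendix: lattice points and unique continuation}

\begin{proof}[Proof of Lemma \ref{count}]
Estimate \eqref{circle} rests on a classical divisor argument, cf.\ \cite{bou93}. Choose three indices, including one at which $m$ does not vanish, and fix the other coordinates of $\xi$. There are $O(\rho^{N-3})$ choices, and each one confines $\xi$ to a circle. So it suffices to show that any circle has $O(\rho^\eps)$ points in $\LL\cap Q$.

We may assume that there are three such points $\xi_0$, $\xi_0+b_1$, $\xi_0+b_2$. Put
$$D=|b_1|^2|b_2|^2-(b_1\cdot b_2)^2\geq1,\qquad b=|b_1|^2b_2-(b_1\cdot b_2)b_1.$$
Then $b\cdot b_1=0$ and $|b|^2=D|b_1|^2$. The center $z$ of the circle satisfies $2(z-\xi_0)\cdot b_l=|b_l|^2$ for $l=1,2$. By Cramer's rule, $2D(z-\xi_0)$ is an integer combination of $b_1,b_2$ with coefficients $O(\rho^4)$. For a lattice point $\xi$ of the circle, the vector $y=2D(\xi-z)$ thus belongs to $\LL$, and
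$$(y\cdot b)^2+D(y\cdot b_1)^2=D|b_1|^2|y|^2=:n.$$
The positive integer $n=O(\rho^{16})$ does not depend on $\xi$, and the two integers $y\cdot b$, $y\cdot b_1$ determine $\xi$. In $\mathbb Q(\sqrt{-D})$ there are at most six units, and the number of ideals of norm $n$ is at most the number of divisors of $n$. The divisor bound gives \eqref{circle}.

Estimate \eqref{shell} is trivial if $t\geq k^2/2$, since $\rho\leq k$. Otherwise each point counted has a coordinate with $|\xi_j|\gtrsim k$. Once the other coordinates are fixed, $\xi_j^2$ lies in an interval of length $2t$. This leaves $O(1+t/k)$ values of $\xi_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ucp}]
For bounded potentials more general results are known, see \cite{fll}. We add a variable to obtain an elliptic equation, as in \cite{lr}. Let $\chi\in C_0^\infty(0,T)$ satisfy $|\chi^{(j)}|\leq C^{j+1}(j!)^{3/2}$ for all $j$, and put $w_j=\int\chi^{(j)}u\,dt$. Then $(-\D+W)w_j=-iw_{j+1}$. The series
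$$F(s,x)=\sum_{j\geq0}\frac{(-i)^js^{2j}}{(2j)!}\,w_j(x)$$
converges in $L^2_{\rm loc}(\rr\times O)$. It solves $(\p_s^2+\D)F=WF$ and vanishes on $\rr\times O'$. By elliptic regularity, $F\in W^{2,p}_{\rm loc}$ for all finite $p$.

By the theorem of Jerison and Kenig \cite{jk}, an $H^2_{\rm loc}$ solution of $|\D F|\leq|W||F|$ in a connected open subset of $\rr^n$, $n\geq3$, with $W\in L^{n/2}_{\rm loc}$, is zero if it vanishes on a non-empty open set. Hence $F=0$, and so $w_0=0$. Since such functions $\chi$ are dense in $L^2(0,T)$, we conclude that $u=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{am} N. Anantharaman, F. Maci\`a, Semiclassical measures for the Schr\"odinger equation on the torus, J. Eur. Math. Soc. 16 (2014), 1253--1288.
\bibitem{bs} E. Bogomolny, C. Schmit, Structure of wave functions of pseudointegrable billiards, Phys. Rev. Lett. 92 (2004), 244102.
\bibitem{bou93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, Geom. Funct. Anal. 3 (1993), 107--156.
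\bibitem{bou} J. Bourgain, On the control problem for Schr\"odinger operators on tori, Lecture Notes in Math. 2116, Springer, 2014, 97--105.
\bibitem{bbz} J. Bourgain, N. Burq, M. Zworski, Control for Schr\"odinger operators on 2-tori: rough potentials, J. Eur. Math. Soc. 15 (2013), 1597--1628.
\bibitem{bpst} N. Burq, F. Planchon, J. Stalker, A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay, Indiana Univ. Math. J. 53 (2004), 1665--1680.
\bibitem{bzhu} N. Burq, H. Zhu, Observability of Schr\"odinger propagators on tori in rough settings, arXiv:2509.23965.
\bibitem{bz} N. Burq, M. Zworski, Control for Schr\"odinger operators on tori, Math. Res. Lett. 19 (2012), 309--324.
\bibitem{caz} C. Cazacu, Schr\"odinger operators with boundary singularities: Hardy inequality, Pohozaev identity and controllability results, J. Funct. Anal. 263 (2012), 3741--3783; arXiv:1111.4568.
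\bibitem{caz2} C. Cazacu, Controllability of the heat equation with an inverse-square potential localized on the boundary, SIAM J. Control Optim. 52 (2014), 2055--2089.
\bibitem{chorfi} S. E. Chorfi, Uniqueness for the Schr\"odinger equation with an inverse square potential and application to controllability and inverse problems, arXiv:2410.21466.
\bibitem{duy} T. Duyckaerts, In\'egalit\'es de r\'esolvante pour l'op\'erateur de Schr\"odinger avec potentiel multipolaire critique, Bull. Soc. Math. France 134 (2006), 201--239.
\bibitem{erv} S. Ervedoza, Control and stabilization properties for a singular heat equation with an inverse-square potential, Comm. Partial Differential Equations 33 (2008), 1996--2019.
\bibitem{fll} S. Filippas, C. Laurent, M. L\'eautaud, Unique continuation for Schr\"odinger operators with partially Gevrey coefficients, arXiv:2401.14820.
\bibitem{jaf} S. Jaffard, Contr\^ole interne exact des vibrations d'une plaque rectangulaire, Portugal. Math. 47 (1990), 423--429.
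\bibitem{jk} D. Jerison, C. E. Kenig, Unique continuation and absence of positive eigenvalues for Schr\"odinger operators, Ann. of Math. 121 (1985), 463--494.
\bibitem{kom} V. Komornik, On the exact internal controllability of a Petrowsky system, J. Math. Pures Appl. 71 (1992), 331--342.
\bibitem{lr} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, Comm. Partial Differential Equations 20 (1995), 335--356.
\bibitem{lions} J.-L. Lions, Contr\^olabilit\'e exacte, perturbations et stabilisation de syst\`emes distribu\'es, Tome 1, Masson, 1988.
\bibitem{sw} B. Simon, T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, Comm. Pure Appl. Math. 39 (1986), 75--90.
\bibitem{tt} G. Tenenbaum, M. Tucsnak, Fast and strongly localized observation for the Schr\"odinger equation, Trans. Amer. Math. Soc. 361 (2009), 951--977.
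\bibitem{tw} M. Tucsnak, G. Weiss, Observation and Control for Operator Semigroups, Birkh\"auser, 2009.
\bibitem{vz} J. Vancostenoble, E. Zuazua, Hardy inequalities, observability, and control for the wave and Schr\"odinger equations with singular potentials, SIAM J. Math. Anal. 41 (2009), 1508--1532.
\end{thebibliography}

\end{document}
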